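# Factoring formal power series in several variables over Noetherian and Krull domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott characterized the irreducible elements of $R[[X]]$ for a principal ideal domain $R$ and one variable $X$. We extend his criterion to every Noetherian domain and any finite number of variables: the divisors of a series are obtained by gluing divisors over the completions of $R$ at primes of depth at most two. Over a regular UFD, the prime factors of the series correspond to the connected components of a weighted graph. Over any Krull domain, every approximate factorization is close to an exact one, with a linear loss of precision. This strengthens the finite irreducibility theorem of Jones and Paran. As an application, we give an algorithm that factors polynomials into irreducibles in $\mathcal O_K[[X_1,\dots,X_n]]$ for every number field $K$.

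## 1. Introduction

Throughout, $R$ is a domain with fraction field $K$, $X=(X_1,\dots,X_n)$ with $n\ge1$, and $S=R[[X]]$. In any ring $B[[X]]$ we write $\mathfrak m=(X)$. For a series $F$, we write $F_j$ for its homogeneous part of degree $j$. Its initial form $\operatorname{in}F$ is its lowest nonzero part, of degree $\operatorname{ord}F$. The module of forms of degree $j$ is $B[X]_j$. A discrete valuation is extended to polynomials by taking the minimum over the coefficients. By Gauss's lemma, this extension is again a valuation.

### Previous results

Following work of Birmajer, Gil and Weiner over $\mathbb Z$ (see [BGW]), Elliott proved the following theorem [E, Theorem 1.4].

> Let $R$ be a PID and $n=1$. A series $f$ with $f_0\neq0$ is irreducible if and only if $f_0$ is associate to a power of a prime $\pi$, and either $f$ is associate to $\pi$, or $\pi\nmid f$ and the Weierstrass polynomial of $f$ over $\widehat R_{(\pi)}$ is irreducible.

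He derived factoring algorithms in one variable. He also gave an irreducibility test for series over number rings of class number one. That test assumes that the series has no nonunit constant or square factors, and it needs a lower bound for a discriminant [E, Algorithm 8.2].

Garg and Singh [GS] gave further sufficient conditions for irreducibility, still for PIDs and one variable. For several variables over a field, see for example [RS, PW].

The strongest general result I know beyond PIDs is due to Jones and Paran [JP, Theorem B], who extended a theorem of Bayart [Ba]. They proved that if $R$ is Krull and $n=1$, then every irreducible series is irreducible modulo some power of $X$. They used this to solve Landweber's problem. The papers [T, P] concern the related question of when $R[[X_1,X_2]]$ is a UFD.

### New results

Let $R$ be Noetherian, and put
$$\Sigma=\{\mathfrak q\in\operatorname{Spec}R:\ \operatorname{depth}R_{\mathfrak q}\le2\}.$$
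Let $\widehat R_{\mathfrak q}$ be the completion of the local ring $R_{\mathfrak q}$, so that $\widehat R_{(0)}=K$. For $\mathfrak p\subsetneq\mathfrak q$, let $\widehat R_{\mathfrak{pq}}$ be the $\mathfrak p$-adic completion of $\widehat R_{\mathfrak q}\otimes_RR_{\mathfrak p}$. Both $\widehat R_{\mathfrak p}$ and $\widehat R_{\mathfrak q}$ map to it. For $R=\mathbb Z$, these maps are $\mathbb Q\to\mathbb Q_p\leftarrow\mathbb Z_p$. Put
$$S_{\mathfrak q}=\widehat R_{\mathfrak q}[[X]],\qquad S_{\mathfrak{pq}}=\widehat R_{\mathfrak{pq}}[[X]].$$

Let $0\ne f\in S$. A *divisor system* of $f$ is a family of principal ideals $(g_{\mathfrak q}S_{\mathfrak q})_{\mathfrak q\in\Sigma}$ such that $g_{\mathfrak q}\mid f$ in $S_{\mathfrak q}$ and
$$g_{\mathfrak p}S_{\mathfrak{pq}}=g_{\mathfrak q}S_{\mathfrak{pq}}\qquad\text{for all }\mathfrak p\subsetneq\mathfrak q\text{ in }\Sigma.$$
The system *has an initial form* if the generators can be chosen so that every $\operatorname{in}g_{\mathfrak q}$ equals the same form $\gamma\in R[X]$. The systems $(S_{\mathfrak q})$ and $(fS_{\mathfrak q})$ are called *trivial*.

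**Theorem 1.** *Let $R$ be any Noetherian domain and let $0\neq f\in S$.*

*(a) The map $g\mapsto(gS_{\mathfrak q})$ is a bijection from the divisors of $f$ in $S$, up to associates, onto the divisor systems that have an initial form. It preserves and reflects divisibility. In particular, a nonunit $f$ is irreducible if and only if every such system is trivial.*

*(b) If $R$ is a UFD, every divisor system has an initial form.*

No normality or excellence is assumed in (a), and $S$ need not be a UFD in (b).

Now let $R$ be a regular Noetherian UFD. Then $\Sigma$ consists of the primes of height at most two, and each $S_{\mathfrak q}$ is a regular local ring, hence a UFD. The ring $S$ is also a UFD, by the theorem of Samuel and Buchsbaum [M, Theorem 20.8]. Define a weighted graph $\Gamma(f)$ as follows.

- The vertices over $\mathfrak q\in\Sigma$ are the prime factors of $f$ in $S_{\mathfrak q}$, up to associates.
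- The weight $m_\varphi$ of a vertex $\varphi$ is its multiplicity in $f$.
- For $\mathfrak p\subsetneq\mathfrak q$, a vertex over $\mathfrak p$ is joined to a vertex over $\mathfrak q$ when the two lie in a common height-one prime of $S_{\mathfrak{pq}}$.

For a connected component $C$, let $m_C$ be the greatest common divisor of its weights.

**Theorem 2.** *Let $R$ be a regular Noetherian UFD and let $0\ne f\in S$.*

*(a) The graph $\Gamma(f)$ has finitely many components. The prime factorization of $f$ is*
$$f=u\prod_C g_C^{m_C},\qquad u\in S^\times,$$
*where the $g_C$ are pairwise nonassociate primes. In $S_{\mathfrak q}$, the series $g_C$ is associate to $\prod\varphi^{m_\varphi/m_C}$, the product being over the vertices of $C$ over $\mathfrak q$. Thus $f$ is irreducible if and only if $\Gamma(f)$ is nonempty and connected and its weights have greatest common divisor $1$.*

*(b) If $R$ is a PID, there is a nonzero $s\in R$ such that the components and the numbers $m_C$ are those of the finite subgraph lying over $(0)$ and the primes dividing $s$.*

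Elliott's theorem is the case where $R$ is a PID, $n=1$ and $f_0\ne0$. The graph then has no edges. Section 3 shows that edges are needed already for $\mathbb Z[[X_1,X_2]]$, and that height two cannot be replaced by height one.

**Theorem 3.** *Let $R$ be a Krull domain and let $0\ne f\in S$. There is an integer $c\geq1$ with the following property. If $k\ge1$ and $G,H\in S$ satisfy $GH\equiv f\pmod{\mathfrak m^{ck}}$, then there are $g,h\in S$ with*
$$f=gh,\qquad g\equiv G,\quad h\equiv H\pmod{\mathfrak m^k}.$$
*In particular, a nonunit $f$ is irreducible if and only if it is not congruent modulo $\mathfrak m^c$ to a product of two nonunits.*

For $n=1$, the last sentence is the theorem of Jones and Paran. Theorem 3 allows several variables, approximates each given factorization, and has a linear bound. Jones and Paran observe that their theorem fails over general domains. Section 5 shows that it fails even over a finitely generated $\mathbb Z$-algebra.

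**Theorem 4.** *Let $R$ be the ring of integers of any number field.*

*(a) There is an algorithm that reads coefficients of an arbitrary $f\in S$ and halts if and only if $f$ is irreducible.*

*(b) There is an algorithm that factors any nonzero polynomial $f\in R[X]$ with $f_0\notin R^\times$ into irreducibles of $S$. Each factor is returned as a procedure computing its coefficients. In particular, irreducibility of polynomials in $S$ is decidable.*

Part (a) cannot be improved to a test that always halts. In $\mathbb Z[[X_1]]$, the series $4$ is reducible, while every $4+X_1^{2j+1}$ is irreducible, by Elliott's theorem and the Newton polygon.

**Sources of the ideas.** The rings $\widehat R_{\mathfrak{pq}}$ are those of Parshin–Beilinson adeles. Depth-two obstructions are familiar from the work of Samuel, Grothendieck and Danilov on class groups, and they also appear in [T]. Theorem 2 is in the spirit of Grothendieck's connectedness theorem and of the classical description of branches through normalization. Paran [P] corrects factors coefficient by coefficient when the constant term is a prime power. Passing from discrete valuation rings to Krull domains is the strategy of [JP]. The use of Izumi's theorem to get linear approximation bounds follows Rond [Ro].

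## 2. Proof of Theorem 1

In this section $R$ is a Noetherian domain, and tensor products are over $R$. The rings $\widehat R_{\mathfrak q}$ and $\widehat R_{\mathfrak{pq}}$ are Noetherian and flat over $R$.

Let $N$ be an $R_{\mathfrak p}$-module in which each element is killed by a power of $\mathfrak p$. Then
$$
N\otimes\widehat R_{\mathfrak q}=
\begin{cases}
0&\text{if }\mathfrak p\not\subseteq\mathfrak q,\\
N&\text{if }\mathfrak p=\mathfrak q,\\
N\otimes\widehat R_{\mathfrak{pq}}&\text{if }\mathfrak p\subsetneq\mathfrak q.
\end{cases}\tag{1}
$$
In the first case, some element of $\mathfrak p$ becomes invertible. The other two cases hold because $N$ is a directed union of modules over the rings $R_{\mathfrak p}/\mathfrak p^jR_{\mathfrak p}$, and $\mathfrak p$-adic completion does not change a Noetherian ring modulo $\mathfrak p^j$.

Call a family of elements $x_{\mathfrak q}\in M\otimes\widehat R_{\mathfrak q}$, for $\mathfrak q\in\Sigma$, *compatible* if $x_{\mathfrak p}$ and $x_{\mathfrak q}$ agree in $M\otimes\widehat R_{\mathfrak{pq}}$ whenever $\mathfrak p\subsetneq\mathfrak q$. The zero module has infinite depth.

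**Lemma 2.1.** *Let $M$ be a finitely generated $R$-module with $\operatorname{depth}M_{\mathfrak q}\ge2$ for all $\mathfrak q\notin\Sigma$. Then every compatible family comes from a unique element of $M$.*

*Proof.* Any module $N$ with $\operatorname{Ass}N\subseteq\Sigma$ embeds in $\prod_{\mathfrak q\in\Sigma}N\otimes\widehat R_{\mathfrak q}$. Indeed, a nonzero element survives in the localization at some associated prime, and $R_{\mathfrak q}\to\widehat R_{\mathfrak q}$ is faithfully flat. Since $\operatorname{Ass}M\subseteq\Sigma$, this proves uniqueness.

The injective hull $E$ of $M$ is a finite direct sum of modules $E(R/\mathfrak p)$ with $\mathfrak p\in\operatorname{Ass}M$. Formula (1) applies to each summand [M, §18]. It shows that a compatible family for $E(R/\mathfrak p)$ is induced by its own component at $\mathfrak p$. Hence the image in $E$ of a compatible family $(x_{\mathfrak q})$ for $M$ is induced by some $x\in E$.

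Let $\mathfrak q\notin\Sigma$ have residue field $\kappa$. Then $\operatorname{Hom}_{R_{\mathfrak q}}(\kappa,E_{\mathfrak q})=0$, since $\mathfrak q\notin\operatorname{Ass}E$. Also $\operatorname{Ext}^1_{R_{\mathfrak q}}(\kappa,M_{\mathfrak q})=0$, by the depth hypothesis. Therefore $\operatorname{Hom}_{R_{\mathfrak q}}(\kappa,(E/M)_{\mathfrak q})=0$. This shows that $\operatorname{Ass}(E/M)\subseteq\Sigma$.

The element $x$ vanishes in $(E/M)\otimes\widehat R_{\mathfrak q}$ for every $\mathfrak q\in\Sigma$, so $x\in M$. By flatness, $M\otimes\widehat R_{\mathfrak q}$ embeds in $E\otimes\widehat R_{\mathfrak q}$. Hence $x$ induces $x_{\mathfrak q}$. ∎

For a nonzero form $\gamma\in R[X]_d$ and $k\ge0$, define $M_k$ by the exact sequence
$$0\to R[X]_k\xrightarrow{\ \gamma\ }R[X]_{d+k}\to M_k\to0 .$$
The first two modules are free, so $\operatorname{depth}(M_k)_{\mathfrak q}\ge\operatorname{depth}R_{\mathfrak q}-1$. Thus Lemma 2.1 applies to every $M_k$. If $B$ is a flat $R$-algebra, then $\gamma$ is a nonzerodivisor in $B[X]$ and $M_k\otimes B=B[X]_{d+k}/\gamma B[X]_k$.

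**Lemma 2.2.** *Let $g,F\in S$ with $g\ne0$. If $g\mid F$ in $S_{\mathfrak q}$ for all $\mathfrak q\in\Sigma$, then $g\mid F$ in $S$.*

*Proof.* Let $\gamma=\operatorname{in}g$ have degree $d$, and suppose $F\neq0$. Then $\gamma$ divides $\operatorname{in}F$ in every $\widehat R_{\mathfrak q}[X]$. So $\operatorname{in}F$ has degree $d+k$ for some $k\ge0$, and its class in $M_k$ is zero by the uniqueness in Lemma 2.1. Write $\operatorname{in}F=\gamma w$ with $w\in R[X]_k$. The series $F-gw$ satisfies the same hypothesis and has larger order. Iterating gives a quotient $F/g\in S$. ∎

**Proof of Theorem 1(a).** Lemma 2.2 shows that the map is injective and reflects divisibility. It clearly preserves divisibility. It remains to prove surjectivity. Take a system with $\operatorname{in}g_{\mathfrak q}=\gamma\in R[X]_d$ for all $\mathfrak q$.

Let $B$ be a flat $R$-algebra, let $G,G'\in B[[X]]$ both have initial form $\gamma$, and let $k\geq 1$. Write $G\sim_kG'$ if
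$$G'\equiv uG\pmod{\mathfrak m^{d+k}}\quad\text{for some }u\in1+\mathfrak m.$$
Since $\gamma$ is a nonzerodivisor, $u$ is unique modulo $\mathfrak m^k$. Consequently the class
$$\delta_k(G,G')=\big[(G'-uG)_{d+k}\big]\in M_k\otimes B$$
does not depend on $u$. Its formation commutes with homomorphisms of flat $R$-algebras. The definition gives three further properties:

1. $\delta_k(G,G')=0$ if and only if $G\sim_{k+1}G'$.
2. $\delta_k(G,vG')=\delta_k(G,G')$ for $v\in1+\mathfrak m$.
3. $\delta_k(G+e,G')=\delta_k(G,G')-[e]$ for $e\in B[X]_{d+k}$.

We construct $G^{(k)}\in R[X]$ with $G^{(k)}\sim_kg_{\mathfrak q}$ for all $\mathfrak q\in\Sigma$, starting from $G^{(1)}=\gamma$.

Suppose $G^{(k)}$ is given. For $\mathfrak p\subsetneq\mathfrak q$, we have $g_{\mathfrak q}=vg_{\mathfrak p}$ in $S_{\mathfrak{pq}}$ for some $v$. Comparing terms of degree $d$ gives $v_0=1$. By property 2, the classes $\delta_k(G^{(k)},g_{\mathfrak q})$ therefore form a compatible family. By Lemma 2.1, they are all represented by a single form $e\in R[X]_{d+k}$. By properties 1 and 3, we may take $G^{(k+1)}=G^{(k)}+e$.

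Let $g=\lim G^{(k)}\in S$. For each $\mathfrak q$, we have $g\sim_kg_{\mathfrak q}$ for all $k$. The units witnessing these relations converge, because they are unique modulo $\mathfrak m^k$. Hence $gS_{\mathfrak q}=g_{\mathfrak q}S_{\mathfrak q}$. By Lemma 2.2, $g\mid f$ in $S$. ∎

**Proof of Theorem 1(b).** Scale $g_{(0)}\in K[[X]]$ so that $\theta=\operatorname{in}g_{(0)}$ is a primitive polynomial in $R[X]$. For $\mathfrak q\ne(0)$, the series $g_{\mathfrak q}$ is a unit multiple of the nonzerodivisor $g_{(0)}$ in $(\widehat R_{\mathfrak q}\otimes K)[[X]]$. Hence
$$\operatorname{in}g_{\mathfrak q}=a_{\mathfrak q}\theta,\qquad a_{\mathfrak q}\in(\widehat R_{\mathfrak q}\otimes K)^\times .$$
For a height-one prime $\mathfrak p$, we have $0\le v_{\mathfrak p}(a_{\mathfrak p})\le v_{\mathfrak p}(\operatorname{in}f)$. So almost all of these valuations vanish. Since $R$ is a UFD, there is $a\in R$ with $v_{\mathfrak p}(a)=v_{\mathfrak p}(a_{\mathfrak p})$ for all $\mathfrak p$ of height one.

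We claim that $z_{\mathfrak q}=a_{\mathfrak q}/a$ is a unit of $\widehat R_{\mathfrak q}$. This is clear in height one. Let $\mathfrak q$ have larger height, and let $\mathfrak p\subset\mathfrak q$ have height one. Then $g_{\mathfrak q}=vg_{\mathfrak p}$ for a unit $v$ of $S_{\mathfrak{pq}}$. So the image of $z_{\mathfrak q}$ in $\widehat R_{\mathfrak{pq}}\otimes K$ is $v_0z_{\mathfrak p}$, which is a unit of $\widehat R_{\mathfrak{pq}}$.

Tensor the injection $K/R\to\bigoplus_{\operatorname{ht}\mathfrak p=1}K/R_{\mathfrak p}$ with $\widehat R_{\mathfrak q}$ and apply (1). This gives an injection
$$(\widehat R_{\mathfrak q}\otimes K)/\widehat R_{\mathfrak q}\ \hookrightarrow\bigoplus_{\mathfrak p\subset\mathfrak q,\ \operatorname{ht}\mathfrak p=1}(\widehat R_{\mathfrak{pq}}\otimes K)/\widehat R_{\mathfrak{pq}} .$$
Both $z_{\mathfrak q}$ and $z_{\mathfrak q}^{-1}$ map to zero, which proves the claim. The generators $ag_{(0)}$ and $z_{\mathfrak q}^{-1}g_{\mathfrak q}$ all have initial form $a\theta$. ∎

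Here is an explicit case in which $R$ need not be a UFD.

**Corollary 2.3.** *Let $R$ be a Dedekind domain, let $n=1$, and let $f_0$ be a nonzero nonunit. List, with multiplicity, all pairs $(\mathfrak p,\psi)$ in which $\mathfrak p$ is a maximal ideal and $\psi$ is a prime factor of $f$ in $S_{\mathfrak p}$. Then $f$ is irreducible if and only if $\prod\mathfrak p^{v_{\mathfrak p}(\psi_0)}$ is nonprincipal for every nonempty proper sublist.*

*Proof.* The series $f$ is a unit in $K[[X]]$ and in every $S_{(0)\mathfrak p}$. So the divisor systems are exactly the sublists. A system has an initial form exactly when the displayed ideal is principal. ∎

## 3. The graph criterion

**Proof of Theorem 2(a).** The map $\widehat R_{\mathfrak q}\to\widehat R_{\mathfrak{pq}}$ is flat, being a localization followed by a completion. The map $\widehat R_{\mathfrak p}\to\widehat R_{\mathfrak{pq}}$ is flat modulo every power of $\mathfrak p$, so it is flat by the local criterion [M, Theorem 22.3]. The same criterion, applied to $\mathfrak m$, shows that $S_{\mathfrak{pq}}$ is flat over $S_{\mathfrak p}$ and over $S_{\mathfrak q}$.

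Localization, adic completion and passage to power series preserve regularity. So $S_{\mathfrak{pq}}$ is a finite product of normal Noetherian domains. The series $f$ is a nonzerodivisor in it. Hence two divisors of $f$ generate the same ideal of $S_{\mathfrak{pq}}$ exactly when they have the same valuation at every height-one prime $Q$ containing $f$.

By going-down, such a prime $Q$ contracts to a height-one prime $(\varphi)$ of $S_{\mathfrak p}$ and to a height-one prime $(\psi)$ of $S_{\mathfrak q}$. The pairs $(\varphi,\psi)$ obtained in this way are exactly the edges of $\Gamma(f)$.

Choosing a divisor $g_{\mathfrak q}$ of $f$ in each $S_{\mathfrak q}$, up to associates, means choosing an exponent $0\le x_\varphi\le m_\varphi$ at each vertex. With $Q,\varphi,\psi$ as above,
$$v_Q(g_{\mathfrak p})=\frac{x_\varphi}{m_\varphi}\,v_Q(f),\qquad v_Q(g_{\mathfrak q})=\frac{x_\psi}{m_\psi}\,v_Q(f).$$
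The choice is therefore a divisor system exactly when $x_\varphi/m_\varphi$ is constant on each component. The possible constants on a component $C$ are $0,1/m_C,2/m_C,\dots,1$.

By Theorem 1, the divisors of $f$ up to associates form a partially ordered set isomorphic to $\prod_C\{0,\dots,m_C\}$. This set has no infinite descending chain, because $S$ is Noetherian. So there are finitely many components.

Let $g_C$ correspond to the unit vector at $C$. It is irreducible, hence prime, and it has the stated local factorizations. Finally, $f$ and $\prod g_C^{m_C}$ are associate in every $S_{\mathfrak q}$. By Lemma 2.2 they are associate in $S$. ∎

Part (b) uses a version of Eisenstein's classical argument on the denominators of algebraic power series.

**Lemma 3.1.** *Let $R$ be a PID and let $0\neq f\in S$. For some nonzero $s\in R$, every prime factor of $f$ in $K[[X]]$ has an associate in $R[1/s][[X]]$.*

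*Proof.* This is trivial if $n=1$ or $R$ is a field. Otherwise $R$ is infinite. After a substitution $X_i\mapsto X_i+a_iX_n$ for $i<n$, with $a_i\in R$, we may assume that the coefficient $b$ of $X_n^{\operatorname{ord}f}$ is nonzero.

Put $X'=(X_1,\dots,X_{n-1})$ and $A=R[1/b][[X']]$. By Weierstrass preparation [E, Theorem 1.3], $f$ is associate in $A[[X_n]]$ to a Weierstrass polynomial $P\in A[X_n]$. By preparation over $K[[X']]$ and its uniqueness, each divisor of $f$ in $K[[X]]$ is associate to a monic factor of $P$ in $K[[X']][X_n]$. The coefficients of such a factor are integral over $A$. So it suffices to show that any $w\in K[[X']]$ algebraic over $A$ lies in some $R[1/s][[X']]$.

In characteristic $p$, some power $w^{p^e}$ is separable over $\operatorname{Frac}A$. Since $R[1/s]$ is integrally closed, it suffices to treat that power. Thus, in any characteristic, we may assume $F(w)=0\ne F'(w)$ for a polynomial $F$ over $A$.

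Let $\delta=\operatorname{in}F'(w)$ have degree $r$. For $j>r$, put $y=w_0+\dots+w_{j-1}$. Then $\operatorname{in}F'(y)=\delta$ and
$$0\equiv F(y)+F'(y)(w-y)\pmod{(X')^{2j}}.$$
In degree $j+r$, this reads $\delta w_j=-F(y)_{j+r}$.

Choose a nonzero multiple $s$ of $b$ such that $w_0,\dots,w_r,\delta$ have coefficients in $R[1/s]$ and some coefficient of $\delta$ is a unit there. Gauss's lemma and induction give $w_j\in R[1/s][X']$ for all $j$. ∎

**Proof of Theorem 2(b).** By Lemma 3.1, write $f=u\prod\varphi^{m_\varphi}$ in $K[[X]]$, with $u$ a unit and each prime $\varphi$ in $R[1/s][[X]]$. Replace $s$ by a multiple, so that $\operatorname{in}f$ and every $\operatorname{in}\varphi$ have a coefficient that is a unit of $R[1/s]$.

Let $\pi\nmid s$ be prime. Gauss's lemma, applied degree by degree, shows that $u$ is a unit of $R_{(\pi)}[[X]]$. So a vertex $\psi$ over $(\pi)$ divides some $\varphi$ in $S_{(\pi)}$. It follows that $v_\pi(\operatorname{in}\psi)=0$. Since $\psi$ is not a unit, this forces $\psi_0=0$. Therefore $\psi$ lies in some height-one prime of $S_{(0)(\pi)}$. Every such prime contains $\varphi$, and so contracts to $(\varphi)$ in $K[[X]]$.

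Thus $\varphi$ is the only neighbour of $\psi$. In particular, $\psi$ divides no other factor $\varphi'$, so $m_\varphi\mid m_\psi$. Deleting all such vertices $\psi$ changes neither the set of components nor the numbers $m_C$. ∎

**Recovering Elliott's theorem.** Let $R$ be a PID, $n=1$ and $f_0\ne0$. There are no vertices over $(0)$, and hence no edges. For a prime $\pi\mid f_0$, write $f=\pi^kUP$ in $S_{(\pi)}$, with $U$ a unit and $P$ a Weierstrass polynomial. The vertices over $(\pi)$ are the irreducible factors of $P$, together with $\pi$ if $k>0$. Theorem 2 says that $f$ is irreducible exactly when there is a single vertex and its weight is one. This is Elliott's criterion.

**Example 3.2 (edges are needed).** The polynomial
$$f=y(y-2x)(y-3x)+x^4$$
is reducible in $\mathbb Q[[x,y]]$ and in $\mathbb Z_p[[x,y]]$ for every $p$, but it is irreducible in $\mathbb Z[[x,y]]$.

To see this, let $B$ be $\mathbb Q$ or $\mathbb Z_p$. Since $f$ is a Weierstrass polynomial in $y$, its prime factors in $B[[x,y]]$ are its monic irreducible factors over $B[[x]]$. Under $y=xz$, they correspond to those of
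$$F=z(z-2)(z-3)+x.$$
The ring $B[[x]][z]/(F)$ is a product of local rings, one for each distinct residue of $a\in\{0,2,3\}$ in the residue field of $B$. Eliminating $x$ identifies each local ring with the domain $B[[z-a]]$.

So over $\mathbb Q$ there are three simple factors, indexed by $0,2,3$. Over $\mathbb Z_p$, they are grouped according to the residues of their indices modulo $p$, and there are always at least two groups. A vertex over $(2)$ joins the factors indexed by $0$ and $2$. A vertex over $(3)$ joins those indexed by $0$ and $3$. Hence $\Gamma(f)$ is connected, and all its weights are one.

**Example 3.3 (height two is needed).** Every regular UFD of dimension at least two has nonassociate primes $\pi,\sigma$ with $(\pi,\sigma)\ne R$. The series $\pi\sigma+X_1$ is irreducible in $R[[X_1]]$ by [E, Corollary 2.3(3)]. The part of its graph over primes of height at most one consists of two isolated vertices.

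## 4. Proof of Theorem 3

We use the Izumi–Rees theorem [Re]: in a complete Noetherian local domain with maximal ideal $\mathfrak n$, there are constants $a,b$ such that
$$\operatorname{ord}_{\mathfrak n}(xy)\le a(\operatorname{ord}_{\mathfrak n}x+\operatorname{ord}_{\mathfrak n}y)+b$$
for all nonzero $x,y$. Consequently there is an integer $\ell\geq1$ such that, for every $j\ge1$,
$$xy\in\mathfrak n^{\ell j}\quad\Longrightarrow\quad x\in\mathfrak n^j\ \text{ or }\ y\in\mathfrak n^j.\tag{2}$$

**Lemma 4.1.** *Let $(A,\mathfrak n)$ be a complete regular local ring and let $0\neq F\in A$. There is an integer $c\ge1$ with the following property. If $k\ge1$ and $GH\equiv F\pmod{\mathfrak n^{ck}}$, then $F=gh$ for some $g\equiv G$ and $h\equiv H\pmod{\mathfrak n^k}$.*

*Proof.* We use induction on the number of prime factors of $F$. If $F$ is a unit, take $c=1$, $g=G$ and $h=F/G$.

Otherwise write $F=\varphi F'$, with $\varphi$ prime of $\mathfrak n$-adic order $r$. Let $c'$ be a constant for $F'$, and let $\ell$ satisfy (2) for $A/(\varphi)$. Put $c=\ell(c'+r)$ and $j=(c'+r)k$.

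By (2), after exchanging $G$ and $H$ if necessary, we have $G\equiv\varphi G'\pmod{\mathfrak n^j}$ for some $G'$. Then $\varphi(G'H-F')\in\mathfrak n^j$. The order function of a regular local ring is a valuation, so
$$G'H-F'\in\mathfrak n^{j-r}\subseteq\mathfrak n^{c'k}.$$
By induction, $F'=g'h$ with $g'\equiv G'$ and $h\equiv H$ modulo $\mathfrak n^k$. Take $g=\varphi g'$. ∎

Now let $R$ be Krull. Put $D=\operatorname{ord}f$. Let $T$ be the finite set of height-one primes $\mathfrak p$ with $v_{\mathfrak p}(\operatorname{in}f)>0$. Let $e$ be the largest of these valuations, with $e=0$ if $T$ is empty. For $\mathfrak p\in T\cup\{(0)\}$, the ring $S_{\mathfrak p}=\widehat R_{\mathfrak p}[[X]]$ is a complete regular local ring. Denote its maximal ideal by $\mathfrak n_{\mathfrak p}$.

A *type* is a choice, for each $\mathfrak p\in T\cup\{(0)\}$, of an associate class of divisors of $f$ in $S_{\mathfrak p}$. There are finitely many types. We say that a pair $(G,H)\in S^2$ *has type $\tau$ at level $L$* if both of the following hold:

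- $GH\equiv f\pmod{\mathfrak m^L}$.
- For each $\mathfrak p\in T\cup\{(0)\}$, the pair is congruent modulo $\mathfrak n_{\mathfrak p}^L$ to an exact factorization of $f$ in $S_{\mathfrak p}$ whose first factor lies in the class prescribed by $\tau$.

This property persists when $L$ is lowered, and when $(G,H)$ is replaced by $(uG,u^{-1}H)$ with $u\in S^\times$. By Lemma 4.1, there is $c_0\ge1$ such that every pair with $GH\equiv f\pmod{\mathfrak m^{c_0L}}$ has some type at level $L$.

**Lemma 4.2.** *Put $c_1=D+e+1$, and let $k\ge1$. If $(G,H)$ and $(G',H')$ have a common type at level $c_1k$, then there is $u\in S^\times$ with $G'\equiv uG$ and $H'\equiv u^{-1}H\pmod{\mathfrak m^k}$.*

*Proof.* Put $L=c_1k$, so that $L\ge D+k+ek$. For each $\mathfrak p\in T\cup\{(0)\}$, the common type gives a unit $u_{\mathfrak p}\in S_{\mathfrak p}$ with
$$G'\equiv u_{\mathfrak p}G,\qquad H'\equiv u_{\mathfrak p}^{-1}H\pmod{\mathfrak n_{\mathfrak p}^L}.$$
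Write $w=u_{(0)}\in K[[X]]$. We show that $w_j\in R[X]$ for $j<k$.

Since $L>D$, we have $\operatorname{in}G\cdot\operatorname{in}H=\operatorname{in}f$. So $\gamma=\operatorname{in}G$ has degree $d\le D$. Moreover, $v_{\mathfrak p}(\gamma)\le e$ for every height-one prime $\mathfrak p$, and $v_{\mathfrak p}(\gamma)=0$ if $\mathfrak p\notin T$. For $j<k$, we have $(wG)_{d+j}=G'_{d+j}$.

Fix a height-one prime $\mathfrak p$, and define a series $z$ as follows.

- If $\mathfrak p\notin T$, put $z=w$. For $j<k$, the form $(zG)_{d+j}=G'_{d+j}$ has valuation at least $0$.
- If $\mathfrak p\in T$, put $z=w-u_{\mathfrak p}$. For $j<k$, the form $(zG)_{d+j}=(G'-u_{\mathfrak p}G)_{d+j}$ has valuation at least $L-d-j\ge ek$.

In both cases $v_{\mathfrak p}((zG)_{d+j})\ge k\,v_{\mathfrak p}(\gamma)$. The identity
$$\gamma z_j=(zG)_{d+j}-\sum_{i<j}z_iG_{d+j-i}$$
then gives, by induction on $j$,
$$v_{\mathfrak p}(z_j)\ge(k-1-j)\,v_{\mathfrak p}(\gamma)\ge0\qquad(j<k).$$
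Hence $v_{\mathfrak p}(w_j)\ge0$ for every height-one prime $\mathfrak p$. Since $R$ is Krull, $w_j\in R[X]$.

Exchanging the two pairs replaces $w$ by $w^{-1}$. So $w_0^{-1}\in R$ as well. Therefore $u=w_0+\dots+w_{k-1}$ is a unit of $S$, and it has the required property. ∎

**Proof of Theorem 3.** Since there are finitely many types, we can choose $L_0\ge c_1$ so that every type occurring at level $L_0$ occurs at all levels. Put $c=c_0L_0$.

Suppose $GH\equiv f\pmod{\mathfrak m^{ck}}$. Then $(G,H)$ has some type $\tau$ at level $L_0k$, and $\tau$ occurs at all levels. Put $(G^{(k)},H^{(k)})=(G,H)$. For each $j>k$, choose a pair $(G^{(j)},H^{(j)})$ of type $\tau$ at level $c_1j$. By Lemma 4.2, we can adjust these pairs successively by units so that
$$G^{(j+1)}\equiv G^{(j)},\qquad H^{(j+1)}\equiv H^{(j)}\pmod{\mathfrak m^j}\qquad(j\ge k).$$
The limits $g,h\in S$ satisfy $gh=f$, and they agree with $G,H$ modulo $\mathfrak m^k$.

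For the last assertion, take $k=1$ and recall that a series is a unit exactly when its constant term is a unit. ∎

**Corollary 4.3.** *If $R$ is Krull and $f\in S$ is irreducible, then for some $N$ every series congruent to $f$ modulo $\mathfrak m^N$ is irreducible.*

*Proof.* Take $N\ge c$ with $N>\operatorname{ord}f$. ∎

## 5. Theorem 3 fails for Noetherian domains

**Proposition 5.1.** *There are a domain $R$, finitely generated over $\mathbb Z$, and a polynomial $f\in R[t]$ that is irreducible in $R[[t]]$ but is congruent to a product of two nonunits modulo every power of $t$.*

*Proof.* Let $B=\mathbb Z[y,z]$. For $b\in B$, let $b[\mu]$ denote the coefficient of the monomial $\mu$. Define linear maps $\lambda_i:B\to\mathbb Z$ by
$$\Lambda(b)=\sum_{i=0}^3\lambda_i(b)t^i=(1+t)\big(t^2\,b[1]+6t\,b[y]+9\,b[y^2]\big)-b[z^2].$$
The formula on the right also defines $\Lambda:B[[t]]\to\mathbb Z[[t]]$.

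Grade $\widetilde R=B[p_0,p_1,p_2,p_3,q]$ by total degree in the $p_i$ and $q$. Let $R$ be the graded subgroup with the following parts:

- in degree $0$, the ring $\mathbb Z+(y,z)^3B$;
- in degree $1$, the elements $\sum b_ip_i+bq$ for which $\sum\lambda_i(b_i)=0$ and $b$ has no terms of degree two in $y,z$;
- in each degree at least $2$, all of $\widetilde R$ in that degree.

The conditions in degree one are $\mathbb Z$-linear and depend only on residues modulo $(y,z)^3$. So $R$ is a subring. It contains the ideal $(y,z)^3+(p_0,\dots,p_3,q)^2$ of $\widetilde R$, and the quotient of $\widetilde R$ by this ideal is a finitely generated $\mathbb Z$-module. Hence $\widetilde R$ is finite over $R$. By the Artin–Tate lemma, $R$ is a finitely generated $\mathbb Z$-algebra.

Put $P=\sum_{i=0}^3p_it^i$ and $f=qP\in R[t]$. For $v\in B[[t]]$, the coefficient of $t^j$ in $Pv$ lies in $R$ exactly when the coefficient of $t^j$ in $\Lambda(v)$ vanishes. If
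$$u\equiv\varepsilon(1+t\alpha y+t\beta z)\pmod{(y,z)^3},\qquad \varepsilon\in\mathbb Z[[t]]^\times,\quad\alpha,\beta\in\mathbb Z[[t]],\tag{3}$$
then expanding $u^{-1}$ gives
$$\Lambda(u^{-1})=\varepsilon^{-1}t^2\big((1+t)(1-3\alpha)^2-\beta^2\big).\tag{4}$$

*Irreducibility.* Suppose $f$ is a product of two nonunits of $R[[t]]$. They remain nonunits in the UFD $\widetilde R[[t]]$, because $\widetilde R^\times=\{\pm1\}$. In that ring $q$ and $P$ are irreducible, since their constant terms are. So the two factors are $qU$ and $PU^{-1}$ for a unit $U$.

Let $u\in B[[t]]$ be obtained from $U$ by setting all $p_i$ and $q$ equal to zero. Taking degree-one parts shows that $qu$ and $Pu^{-1}$ lie in $R[[t]]$. The first condition, together with $u|_{t=0}=\pm1$, shows that $u$ has the form (3). The second condition and (4) give
$$(1+t)(1-3\alpha)^2=\beta^2.$$
Since $1-3\alpha\ne0$ and $\mathbb Z[[t]]$ is integrally closed, $1+t$ is a square in $\mathbb Z[[t]]$. This is impossible, because the coefficient of $t$ in a square is even.

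*Approximate factorizations.* Given $N\ge1$, put $\alpha=(1-4^N)/3$. Let $\beta$ be the truncation of $4^N\sqrt{1+t}$ modulo $t^N$. It has integer coefficients, since $4^j\binom{1/2}{j}\in\mathbb Z$. Put $u=1+t\alpha y+t\beta z$. Then $qu\in R[[t]]$. By (4), the truncation $H$ of $Pu^{-1}$ modulo $t^N$ lies in $R[t]$. We have $f\equiv(qu)H\pmod{t^N}$, and the constant terms $q$ and $p_0$ of the two factors are nonunits. ∎

## 6. Proof of Theorem 4

Let $R=\mathcal O_K$, and fix an embedding $K\subset\mathbb C$. We use the standard algorithms for polynomial factorization over $K$, for ideal arithmetic and principal ideal testing in $R$, for linear systems over $R$, and for quantifier elimination over algebraically closed fields.

### Part (a)

Read coefficients until $\operatorname{in}f$ is found. If $f=0$, this step does not halt. If $f$ is a unit, run forever. Otherwise put $D=\operatorname{ord}f$.

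*Step 1: initial forms.* List, up to units of $R$, the divisors $\gamma$ of $\operatorname{in}f$ in $R[X]$ for which neither $\gamma$ nor $(\operatorname{in}f)/\gamma$ is a unit. This list is finite and computable. Indeed, there are finitely many divisors over $K$ up to scalars. For each of them, a scalar making both factors integral must generate one of finitely many fractional ideals, which are determined by the contents.

*Step 2: normalized truncations.* Fix such a $\gamma$, of degree $d$. For each $j\ge1$, compute a complement $W_j$ of $\gamma K[X]_j$ in $K[X]_{d+j}$. Solving degree by degree, we see that each $G\in\mathbb C[[X]]$ with $\operatorname{in}G=\gamma$ has a unique multiple $\nu(G)\in(1+\mathfrak m)G$ satisfying
$$\nu(G)_{d+j}\in W_j\otimes_K\mathbb C\qquad(j\ge1).$$
The class of $\nu(G)$ modulo $\mathfrak m^k$ depends only on that of $G$. If $G\in K[[X]]$, then $\nu(G)\in K[[X]]$.

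For $N\ge k>D$, put
$$J(\gamma,k,N)=\{\nu(G)\bmod\mathfrak m^k:\ G\in\mathbb C[[X]],\ \operatorname{in}G=\gamma,\ f\in(G)+\mathfrak m^N\}.$$
This is a constructible set defined over $K$. By elimination, we can decide whether it is finite, and if so we can list its $K$-points.

For fixed $k$, the set is finite once $N$ is large. Indeed, by Lemma 4.1, each such $G$ is then congruent modulo $\mathfrak m^k$ to a divisor of $f$ in $\mathbb C[[X]]$ with initial form $\gamma$. There are only finitely many such divisors up to multiplication by $1+\mathfrak m$.

*Step 3: an integrality test.* Represent a $K$-point of $J(\gamma,k,N)$ by a polynomial $g\in K[X]$. Say that it *passes* if there are $G,H\in S$ and $u\in1+\mathfrak mK[[X]]$ with
$$G\equiv ug,\qquad GH\equiv f\pmod{\mathfrak m^k}.$$
We show that this is decidable. Choose a positive integer $s$ in the content ideal of $\gamma$ such that $sg\in R[X]$. Only the $u_j$ with $j<k-d$ matter, and they satisfy
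$$\gamma u_j=G_{d+j}-\sum_{i<j}u_ig_{d+j-i}.$$
Gauss's lemma and induction give $s^{2j}u_j\in R[X]$.

We may multiply $u$ and $G$ by an element of $1+\mathfrak mS$, and $H$ by its inverse. Doing this degree by degree places the coefficients of each $u_j$, for $1\le j<k-d$, in a fixed set of representatives of the finite group $s^{-2j}R/R$. This leaves an explicit finite list of candidates for $u$. For each candidate, check whether $ug$ is integral modulo $\mathfrak m^k$. If it is, the existence of $H$ is a linear system over $R$.

*Step 4: the algorithm.* Enumerate all pairs $N\ge k>D$. Halt as soon as, for every listed $\gamma$, the set $J(\gamma,k,N)$ is finite and none of its $K$-points passes.

Suppose $f=gh$ with $g,h$ nonunits. After multiplying $g$ by a unit of $R$, its initial form is on the list. Then $\nu(g)$ gives a passing $K$-point for every $k$ and $N$. So the algorithm never halts.

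Suppose $f$ is irreducible. Take $k>D$ with $k\ge c$, where $c$ is given by Theorem 3. Take $N$ so large that all the sets $J(\gamma,k,N)$ are finite. A passing point would give $GH\equiv f\pmod{\mathfrak m^c}$, with $\operatorname{in}G=\gamma$ and $\operatorname{in}H=(\operatorname{in}f)/\gamma$. Both factors would be nonunits, contrary to Theorem 3. So the algorithm halts. ∎

### Part (b)

We use Artin–Popescu approximation for henselian pairs [St, Tag 0AH5]. Let $A^h$ be the henselization of an excellent ring $A$ along an ideal $I$. Then any solution in the $I$-adic completion of a finite polynomial system over $A$ is congruent, modulo any prescribed power of $I$, to a solution in $A^h$.

A *certificate* for $f\in R[X]$ consists of polynomials $E^{(i)},Q^{(i)}$ for $1\le i\le m$ and $G^{(j)}$ for $1\le j\le r$, all in $R[X,Y_1,\dots,Y_m]$, such that
$$E^{(i)}(0,0)=0,\qquad\det\Big(\frac{\partial E^{(i)}}{\partial Y_l}(0,0)\Big)\in R^\times,\qquad f-\prod_jG^{(j)}=\sum_iQ^{(i)}E^{(i)}.$$
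Certificates can be enumerated. Given one, the formal implicit function theorem provides a unique tuple $y$ of elements of $\mathfrak m$ with $E^{(i)}(X,y)=0$ for all $i$. Its coefficients are computable. The series $g^{(j)}=G^{(j)}(X,y)$ are therefore computable, and their product is $f$.

Run the algorithm of part (a) on the factors of all certificates, interleaving the computations. Stop when all the factors of some certificate have been proved irreducible, and return those factors. The output is correct, so it remains to prove termination.

Since $S$ is Noetherian, $f=h^{(1)}\cdots h^{(r)}$ for some irreducibles $h^{(j)}$. Choose $N$ as in Corollary 4.3 for all of them. Apply approximation to $A=R[X]$ and $I=(X)$. This gives $g^{(j)}\in A^h$ with product $f$ and with $g^{(j)}\equiv h^{(j)}\pmod{\mathfrak m^N}$. Each $g^{(j)}$ is irreducible in $S$.

The ring $A^h$ is a filtered colimit of étale $A$-algebras $B$ with $B/IB=R$. So this factorization holds in one such $B$. By [St, Tag 00U9], there is a presentation
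$$B=A[Y_1,\dots,Y_m]/(E^{(1)},\dots,E^{(m)})$$
with invertible Jacobian determinant. Translate the $Y_l$ by elements of $R$ so that they vanish in $B/IB$. Lifting the factors to polynomials then gives a certificate whose series are the $g^{(j)}$. Hence the search terminates.

Finally, $f$ is irreducible exactly when the returned factorization has one factor. ∎

## References

[Ba] M. Bayart, *Factorialité et séries formelles irréductibles II*, Lecture Notes in Math. 867, Springer, 1981, 174–213.

[BGW] D. Birmajer, J. B. Gil and M. D. Weiner, *Factoring polynomials in the ring of formal power series over $\mathbb Z$*, arXiv:1106.1425.

[E] J. Elliott, *Factoring formal power series over principal ideal domains*, Trans. Amer. Math. Soc. 366 (2014), 3997–4019; arXiv:1107.4860.

[GS] R. Garg and J. Singh, *Some factorization results for formal power series*, arXiv:2501.05375.

[JP] A. Jones and E. Paran, *On Landweber's unique factorization problem*, arXiv:2607.03475.

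[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[P] E. Paran, *On Bayart's unique factorization problem*, arXiv:2611.01622.

[PW] A. Poteaux and M. Weimann, *Using approximate roots for irreducibility and equi-singularity issues in $K[[x]][y]$*, arXiv:1904.00286.

[Re] D. Rees, *Izumi's theorem*, in Commutative Algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 407–416.

[Ro] G. Rond, *Lemme d'Artin–Rees, théorème d'Izumi et fonction de Artin*, arXiv:math/0502045.

[RS] G. Rond and B. Schober, *An irreducibility criterion for power series*, arXiv:1605.05577.

[St] The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.

[T] V.-H. Tran, D. V. Nguyen, Q. X. Nguyen, T. N. Vo and T. M. Nguyen, *The Noetherian case of Bayart's power-series question*, arXiv:2608.12642.
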